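\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}}

\title{Flat Foldings of Plane Graphs by Counting Valleys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why can the faces of a plane graph be folded flat independently of one another? Abel, Demaine, Demaine, Eppstein, Lubiw, and Uehara proved that, if the prescribed angles total $360^\circ$ at every vertex, then any flat foldings of the faces combine into a flat folding of the graph. We give a direct proof that never modifies the graph. We copy vertical lines from the folded faces into an arbitrary drawing, show by counting valley folds that the copies form no closed curve, and pull them straight. The same argument covers interior faces, the exterior face, and faces with repeated vertices and edges.
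\end{abstract}

\section{Introduction}

A small sphere around a vertex of an origami crease pattern meets the paper in a cycle, and folding the paper flat near that vertex amounts to folding the cycle onto a line~\cite{DO}. If several sheets may be joined along a crease, the cycle becomes a plane graph. Its edges have prescribed lengths, and each of its angles is prescribed to be a \emph{valley} ($0$), \emph{flat} ($180^\circ$), or a \emph{mountain} ($360^\circ$).

Abel et al.~\cite{ADDELU} showed that folding such a graph is a local problem. Provided that the angles at each vertex total $360^\circ$, the graph folds flat exactly when its faces do, and the folding of each face may be chosen without regard to the others. This theorem underlies their algorithms for testing flat foldability and counting foldings, as well as the algorithm of Chung et al.~\cite{CDHL} for unassigned angles.

The proof in~\cite{ADDELU}, the only earlier one we know, subdivides the edges and then uses induction on the number of mountains. Each step merges a mountain vertex with a vertex that it sees, divides a folded face in two, and later undoes the merge. The exterior face needs a separate case, and the base case rests on upward drawings of $st$-plane graphs. A further construction, which replaces edges and vertices by small cycles, extends the result to Euler tours of nonsimple faces.

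\subsection{New Results}

We prove the full theorem, including the extension to Euler tours, without any of these steps. Our starting point is that a flat folding is just a drawing together with some vertical lines that cross the correct edges. We already have a drawing, so only the lines are missing. The folded faces supply pieces of them, which join across the edges into curves.

These curves can be straightened unless one of them is closed, and one count shows that none is. Inside an innermost closed curve, a vertex of degree $d$ adds $d-1$ regions and has at most $d-1$ valleys. Since there was one region to begin with, there are more regions than valleys. But every one of these regions needs a valley. The same count shows that the straightened drawing has the prescribed angles. The only outside tool is the Jordan--Schoenflies theorem for polygons.

\subsection{Related Work}

\noindent\textbf{Monotone Drawings.}
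The closest antecedent of our method is Pach and T\'oth's proof of the weak Hanani--Tutte theorem for $x$-monotone drawings~\cite{PT}. They glue together polygons drawn for the faces, exclude closed level curves of the $x$-coordinate by showing that it has no interior local extremum, and treat the level curves as vertical lines. The plan of gluing and straightening is theirs. They assume that all vertices have distinct $x$-coordinates, and draw each face with exactly those coordinates. In a flat folding, however, a mountain may be nested in a valley with the same coordinate, and then such a drawing need not exist. The left of Figure~\ref{fig:count} shows the example given in~\cite{ADDELU}. Our valley count replaces the argument about extrema, and is unaffected by nesting.

\runin{Upward and Strip Planarity.}
Bertolazzi et al.~\cite{BDLM} characterize upward planar embeddings by counting the small and large angles of each face, and our count is in the same spirit. Drawings whose vertices are confined to parallel strips have been studied by Angelini et al.~\cite{ADDF} and Fulek~\cite{F}. We describe foldings in similar terms, but use none of these results.

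\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small]
\draw[thick,fill=gray!20] (2.4,0)--(0,1.3)--(-1.6,0.85)--(0,0.4)--(0.7,0)
  --(0,-0.4)--(-1.6,-0.85)--(0,-1.3)--cycle;
\draw[dashed] (0,-1.8)--(0,1.8);
\fill (2.4,0) circle (2pt);
\fill (0.7,0) circle (2pt);
\fill (-1.6,0.85) circle (2pt);
\fill (-1.6,-0.85) circle (2pt);
\node at (1.85,0) {$0$};
\node at (-0.7,0.85) {$0$};
\node at (-0.7,-0.85) {$0$};
\begin{scope}[xshift=6.5cm]
\draw[dashed] (0,0) circle (1.7);
\draw[thick] (110:1.7)--(-0.7,0)--(250:1.7);
\draw[thick] (-0.7,0)--(180:1.7);
\draw[thick] (55:1.7)--(0.7,0)--(305:1.7);
\fill (-0.7,0) circle (2pt);
\fill (0.7,0) circle (2pt);
\node at (-0.95,0.3) {$0$};
\node at (-0.95,-0.3) {$0$};
\node at (1.05,0) {$0$};
\node at (0,0) {?};
\end{scope}
\end{tikzpicture}
\caption{Left: a folded four-cycle, cut by one wall into three cells, each containing a valley. Right: a closed curve around vertices of degrees three and two would enclose four cells but at most three valleys.}
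\label{fig:count}
\end{figure}

\section{Definitions}

All curves and maps are piecewise linear. We use the Jordan--Schoenflies theorem in the following form~\cite{M}: a simple closed curve bounds a disk, and any orientation-preserving homeomorphism between two such curves extends to a homeomorphism of the plane that is the identity outside a large rectangle. Two drawings have the \emph{same embedding} if an orientation-preserving homeomorphism of the plane carries one to the other.

Let $G$ be a plane graph with positive edge lengths. A vertex of degree $d$ has $d$ \emph{angles}, the sectors between consecutive edges. Each is assigned $0$, $180^\circ$, or $360^\circ$, and the assignment is \emph{consistent} if these values total $360^\circ$ at every vertex. As in~\cite{ADDELU}, we assume that the data determine coordinates $x(v)$ for the vertices: each edge $uv$ has length $|x(u)-x(v)|$, and the two edges of an angle leave their vertex in opposite directions exactly when it is assigned $180^\circ$.\footnote{This is automatic when the faces fold flat. Every vertex has zero or two flat angles, so a position and a direction can be carried along any walk. They return to their initial values around each face cycle, and every closed walk can be contracted across face cycles of its component.} On each component, the coordinates are unique up to translation and reflection.

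\subsection{Walls and foldings}

Fix one vertical line, called a \emph{wall}, between each two consecutive values of $x(v)$. The walls divide the plane into open \emph{slabs}. A \emph{flat drawing} of $G$ is a drawing with the given embedding such that:
\begin{itemize}
\item each vertex $v$ lies in the slab containing $(x(v),0)$; and
\item each edge crosses once each wall that separates its endpoints, and meets the walls nowhere else.
\end{itemize}
Two edges that cross a wall consecutively form a \emph{touching pair} of the face between them.

Every edge crosses a wall. We call its part from an endpoint to the first wall a \emph{leg}. An angle is \emph{drawn flat} if its two legs end on different walls. It is \emph{drawn as a valley} if its two legs and a segment of one wall bound a disk containing the angle. Otherwise it is \emph{drawn as a mountain}. Consecutive legs from a vertex to one wall enclose valleys, so apart from valleys a vertex has either two flat angles or one mountain. A \emph{flat folding} is a flat drawing in which every angle is drawn as assigned.

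This restates the definition in~\cite{ADDELU}, where vertices lie in a row of disks and edges run monotonically through corridors between the disks. To pass from that picture to ours, draw the walls through the corridors. To pass back, thicken each wall into a corridor and squeeze the contents of each slab into a disk.

\subsection{Folded faces}
\label{sec:faces}

Following the boundary of a face $f$, slightly inside $f$, produces a simple \emph{face cycle} for each boundary component. These cycles have a vertex for each angle in $f$ and an edge for each side of an edge that faces $f$, and they inherit lengths and angles from $G$. A \emph{flat folding of $f$} is a flat folding of these cycles. We write $P_f$ for the closed region of this folding that corresponds to $f$. It is unbounded exactly when $f$ is the exterior face. The touching pairs of the folded face are those that touch across $P_f$.

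A flat folding of any subgraph having $f$ as a face, such as $G$ itself or the boundary of $f$, gives a flat folding of $f$ with the same touching pairs: follow the boundary slightly inside the face. Our hypothesis therefore covers the convention of~\cite{ADDELU}, in which a face is folded as a subgraph.

After a translation or half-turn, each folded face uses the same coordinates as $G$. (If $G$ is disconnected, its components and faces form a tree under incidence, and we align them one at a time along this tree. If one does not wish to prescribe how components are nested, they can instead be folded separately and set side by side.) We also draw every folded face with all the walls of $G$. This is harmless: a corridor can hold any number of parallel walls, and walls beyond the range of the face cycles pass beside them.

\section{Local Characterization}

The walls cut the interior of a folded face $P_f$ into connected open \emph{cells}. We need just one fact about them.

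\begin{lemma}
\label{lem:valley}
If a bounded cell of a folded face touches at most one wall, then it contains a valley.
\end{lemma}

\begin{proof}
Let the cell $K$ touch no wall other than $\ell$, and let $Q$ be the open half-plane of $\ell$ containing $K$. The boundary of $K$ in $Q$ consists of disjoint arcs of the face cycles, each running from $\ell$ back to $\ell$, and hence each formed by the two legs of a vertex. Each arc cuts off a bounded piece of $Q$. What remains of $Q$ is connected and unbounded and avoids the boundary of $K$, so it is disjoint from $K$. Thus $K$ lies in the piece cut off by one of its own boundary arcs, and its angle on that arc is a valley.
\end{proof}

\begin{theorem}[Abel et al.~\cite{ADDELU}]
\label{thm:main}
A plane graph $G$ with prescribed edge lengths and a consistent angle assignment folds flat if and only if each of its faces does. Moreover, given any flat folding of each face, there is a flat folding of $G$ in which every face has exactly its given touching pairs, on every wall.
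\end{theorem}

\begin{proof}
We saw in Section~\ref{sec:faces} that a folding of $G$ gives foldings of its faces. Conversely, suppose that the folded faces $P_f$ are given, and take any drawing of $G$ with the given embedding. Direct the edges toward larger $x$-coordinates, and the walls upward.

\runin{Copying the walls.}
On each edge of $G$ place one \emph{mark} for each wall that it ought to cross, in the proper order. Map each $P_f$ onto the closure of $f$, by a continuous map that is an orientation-preserving homeomorphism from the interior of $P_f$ to $f$, and takes each boundary edge homeomorphically to its edge of $G$, with wall crossings going to their marks. For the exterior face, choose the map to be the identity outside a large rectangle $R$ that contains $G$ and is crossed by every wall from bottom to top. The images of the sets $\ell\cap P_f$, over all faces $f$, form the \emph{trace} of the wall $\ell$. The traces cut the faces of $G$ into the images of the cells, which we also call cells.

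At each mark, one piece of its trace arrives on the right side of the edge and one departs on the left side. Hence the traces consist of disjoint simple directed curves, which the edges cross from left to right. Outside $R$ each trace agrees with its wall, so it consists of one unbounded curve and possibly some closed curves.

\runin{Counting valleys.}
Call a closed disk $D$ a \emph{pocket} if it is bounded by parts of $G$ and of one trace, that trace avoids its interior, and the other traces avoid it entirely. We claim:
\begin{quote}
\emph{Every pocket contains an angle assigned $0$ whose vertex is on the boundary of the pocket.}
\end{quote}
Every edge has a mark, so no edge lies wholly in the interior of $D$. Each interior vertex $v$ is therefore the center of a star of $\deg v$ arcs running to the boundary, and these stars are disjoint in the interior of $D$ (Figure~\ref{fig:count}, right). If we draw the stars one at a time, each divides one region into $\deg v$ regions. So $D$ contains at least
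\[
1+\sum_{v\text{ interior to }D}(\deg v-1)
\]
cells. By Lemma~\ref{lem:valley}, each of them contains an angle assigned $0$. By consistency, at most $\deg v-1$ angles at $v$ are assigned $0$. At least one such angle is left over for a boundary vertex, which proves the claim.

\runin{Straightening.}
If the traces contained closed curves, an innermost one would bound a pocket with no vertex on its boundary, contrary to the claim. So within $R$ the traces are disjoint arcs from bottom to top, with the same endpoints as their walls. Applying the Jordan--Schoenflies theorem to each of the disks into which they cut $R$, we obtain a homeomorphism of the plane, fixed outside $R$, that takes every trace to its wall. Apply it to $G$.

Each edge now crosses exactly the walls that it ought to, once each and from left to right. This puts its endpoints in the correct slabs, so we have a flat drawing. The wall segments in each face $f$ are the images of those in $P_f$, so the touching pairs are the given ones.

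It remains to check the angles. An angle drawn flat is assigned $180^\circ$, by the choice of coordinates. An angle drawn as a valley bounds a pocket in which it is the only angle at a boundary vertex, so by the claim it is assigned $0$. An angle drawn as a mountain shares its vertex only with valleys, so by consistency it is assigned $360^\circ$.
\end{proof}

\section{Counting Flat Foldings}

Our face cycles are the Euler tours of~\cite{ADDELU}, so Theorem~\ref{thm:main} is already in the form that their algorithms require. It also gives their product formula directly. Regard two foldings of $G$ as the same if the edges cross every wall in the same order, and two foldings of a face as the same if they have the same touching pairs on every wall.

\begin{corollary}[\cite{ADDELU}]
For a connected plane graph with prescribed edge lengths and a consistent angle assignment, the number of flat foldings is the product of the numbers of flat foldings of its faces.
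\end{corollary}

\begin{proof}
Send each folding of $G$ to the tuple of foldings of its faces. This map is one-to-one, because the order on a wall is determined by which edge lies directly above which. By Theorem~\ref{thm:main}, it is onto.
\end{proof}

\end{document}
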